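# THE GYROMAGNETIC RATIO OF ANYONS AT TWO LOOPS AND THEIR NON-RELATIVISTIC FIELD THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic moment of the anyons of relativistic Chern-Simons matter theory is determined at two loops. For any spin, the departure from $g=2$ is identified with the electric dipole moment of the light-front wave function. This dipole vanishes in the absence of pair creation, which explains the value $g=2$ at one loop and in the planar limit. At two loops it is obtained in closed form, for a self-interacting scalar and for Dirac fermions with any gauge group, representation and number of flavors. It is not zero, so the value $g=2$ is not exact. The result gives the first correction to the direct coupling of the statistical and electromagnetic fields in the non-relativistic lagrangian.

## 1. Introduction

In two space dimensions the spin $s$ of a massive particle can be any real number. The usual field theoretic realization of such anyons couples ordinary matter to a Chern-Simons (CS) field **[1,2]**. After the charge $e$, their first electromagnetic property is the magnetic moment $\mu=ges/2m$, which enters any effective theory of charged anyons.

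Cortés, Gamboa and Velázquez **[3]** proposed a non-relativistic lagrangian with $g=2$ for any spin. It contains a direct coupling between the statistical and electromagnetic fields, adjusted to reproduce the known moments at spin $0$ and $1/2$. They left open the principle which fixes this coupling, and asked for a derivation of $g$ from first principles.

The same value follows from the one-loop vertex **[4,5]** and from a minimal coupling prescription for a point particle **[6]**. Expansions in the number of flavors, evaluated for a large CS coefficient **[7]** or a heavy particle **[8]**, were taken as evidence that it is exact. In the planar limit the Landau levels have the $g=2$ form at all couplings **[9]**. On the other hand, classical models exist for any $g$ **[10]**, and a different value appears in **[8]** when the gauge propagator is replaced by its massless limit. We know of no complete calculation beyond one loop.

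The aim of this paper is to identify the origin of $g=2$ and to compute the first correction. For $N_f$ Dirac fermions and a CS term with coefficient $1/2\sigma$, our main result is

$$g-2=-4\Big(\frac{\sigma}{4\pi}\Big)^2C_F\Big[TN_f\Big(\frac{17}{3}-8\ln2\Big)-\Big(C_F-\frac{C_A}{2}\Big)\Big(8\ln 2-\frac{14}{3}\Big)\Big]+O(\sigma^3).\tag{1.1}$$

If the statistical field is abelian and mixes with the electromagnetic field there is one further term, which we also compute.

The method adapts to fractional spin the light-front representation of form factors **[11,12]**. The interpretation of an anomalous moment as a transverse dipole is known in four dimensions **[13]**, and the light-front hamiltonian of CS matter theory was studied in **[14]**. We work throughout in perturbation theory.

In section 2 we relate $g-2$ to the light-front wave function. Section 3 contains the two-loop calculation for bosonic and fermionic anyons, with two checks. In section 4 we include the mixing of the gauge fields and obtain the non-relativistic lagrangian. Section 5 contains the conclusions and outlook.

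## 2. Light-Front Formulation of an Anyon in the Presence of an Electromagnetic Field

The fermionic theory is

$$\mathcal L=\bar\Psi(i\gamma^\mu\mathcal D_\mu-m)\Psi+\frac1{2\sigma}\epsilon^{\mu\nu\rho}\Big(A^a_\mu\partial_\nu A^a_\rho+\frac13f^{abc}A^a_\mu A^b_\nu A^c_\rho\Big),\tag{2.1}$$

with $\mathcal D_\mu=\partial_\mu-iA^a_\mu T^a-ieB_\mu$, metric $(+--)$ and $\epsilon^{012}=1$. The electromagnetic field $B_\mu$ is external, and the gauge group is simple or $U(1)$. We write $T^aT^a=C_F$, $\mathrm{tr}\,T^aT^b=T\delta^{ab}$, and $C_A$ for the adjoint Casimir. In the abelian case $C_F=T=1$ and $C_A=0$.

From now on $m>0$ is the physical mass and $\sigma$ is the long distance coupling. The spin of the anyon is

$$s=\tfrac12+C_F\nu,\qquad \nu=\frac{\sigma}{4\pi},$$

without the $1/2$ for a scalar field.

We postpone to section 4 the graphs in which $B_\mu$ is attached to a closed matter loop joined to the rest of the graph by gauge lines only. They form a gauge invariant and covariant class. Through order $\sigma^2$ the loop is attached by one or two gauge lines. With two lines it vanishes by Furry's theorem. With one line it vanishes unless the group is abelian and the matrix of electric charges has a trace.

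*2.a) The magnetic moment as a dipole.*

Let $y=x^2$, $p^\pm=p^0\pm p^1$ and $k=p^y$. Take initial and final momenta with $p^1=0$ and $k=\mp q/2$. For canonical states, obtained from rest by pure boosts, the form factors are defined by

$$\langle p'|J^0|p\rangle=2m\,G_E(q^2),\qquad \langle p'|J^1|p\rangle=-2imq\,G_M(q^2).\tag{2.2}$$

Here $G_E(0)=e$ and $G_M(0)=\mu$.

Light-front states are obtained from rest by the Lorentz transformations which preserve the plane $x^+=0$. They differ from canonical states by a rotation through an angle $\theta(p)$ **[15]**. In the representation of spin $s$ **[2]** this rotation is the phase $e^{is\theta}$.

The angle does not depend on $s$, so it can be read from a Dirac spinor. In terms of Pauli matrices take $\gamma^0=\tau_1$, $\gamma^0\gamma^1=\tau_3$ and $\gamma^0\gamma^2=-\tau_2$. The light-front spinor is

$$u=\sqrt{p^+}\,\Big(1,\ \frac{m-ik}{p^+}\Big).$$

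The canonical spinor has a positive component along $\gamma^0=+1$, while that component of $u$ is proportional to $p^++m-ik$. Therefore

$$|p\rangle_{can}=e^{is\theta(p)}|p\rangle_{LF},\qquad \theta(p)=2\arctan\frac{k}{p^++m}.\tag{2.3}$$

For the two momenta in (2.2), $\theta=\mp\arctan(q/2m)$. Defining $F$ by $\langle p'|J^+|p\rangle_{LF}=2p^+F(q)$, one finds

$$G_E-iqG_M=\Big(1-\frac{iq}{2m}\Big)^{\frac12+s}\Big(1+\frac{iq}{2m}\Big)^{\frac12-s}F(q).\tag{2.4}$$

With $F(q)=e+iq\,d+O(q^2)$, the linear term of (2.4) gives

$$\mu=\frac{es}{m}-d.\tag{2.5}$$

This relation uses only Poincaré invariance. For any spin, $g=2$ is equivalent to $d=0$.

*2.b) The Fock space of the anyon.*

In the gauge $A^+=0$ there are no ghosts and no gauge self-interactions. With $\Psi=(\psi,\chi)$ the currents are $J^+=2\psi^\dagger\psi$ and $J^y=i(\psi^\dagger\chi-\chi^\dagger\psi)$. The component $A^-$ is a Lagrange multiplier which imposes $\partial_-A_y=\sigma J^+/2$. The transfer of plus momentum $l^+$ from a current $j_1$ to a current $j_2$ then gives the interaction matrix element

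$$V=-\frac{i\sigma}{l^+}\big(j_1^+j_2^y-j_1^yj_2^+\big),\tag{2.6}$$

with a principal value at $l^+=0$ **[14]**. The CS field has no quanta, and the Fock space contains only matter partons.

Let $x_i$ be their fractions of $p^+$, $k_i$ their relative transverse momenta, and $e\varepsilon_i$ their charges. Since $q^+=0$, the current conserves the number of partons and $F$ is an overlap of wave functions **[11]**:

$$F(q)=e\sum_n\int\sum_j\varepsilon_j\,\psi_n^*\big(x_i,k_i+(\delta_{ij}-x_i)q\big)\,\psi_n(x_i,k_i).\tag{2.7}$$

Its linear term is

$$d=e\sum_n\int\psi_n^*\,i\partial\,\psi_n,\qquad \partial=\sum_i(\varepsilon_i-x_i)\frac{\partial}{\partial k_i}.\tag{2.8}$$

Thus $d/e$ is the distance between the center of charge and the center of $p^+$.

One must check that (2.7) misses no zero modes. These come from regions of a Feynman graph where some lines have $k^-\sim\Lambda$ and $k^+\sim1/\Lambda$, with $\Lambda\to\infty$ **[16]**. If the lines do not include the current vertex, the region only adds a term to the hamiltonian and (2.7) keeps its form. If they do, power counting proceeds as follows.

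The integration measure is boost invariant. By boost covariance, the subgraph formed by these lines scales as $\Lambda^{-1}$ for the current, times $\Lambda^w$ for each leg attaching it to the rest. The weights are $w=1,\frac12,-\frac12$ for legs ending on $A^-,\chi,\psi$, and $w=0$ for $A_y$ or a scalar.

In the rest of the graph, each line carrying the large minus momentum gives $\Lambda^{-1}$, except for the gauge and $\chi\chi^\dagger$ propagators, which are of order one. Call a set of vertices joined by these two kinds of line a cluster. Each vertex contains at most one $\chi$, and each gauge propagator has one end on a $J^+$ vertex. Hence a cluster with an $A^-$ leg is a single vertex of weight $1$, and every other cluster has total weight at most $\frac12$.

If the legs end on $n$ clusters of weights $w_i$, carrying the large momentum between them costs $\Lambda^{-(n-1)}$. If several groups of clusters conserve it separately, each additional conservation law removes a factor $\Lambda$ from the measure, and the count is unchanged. The region therefore scales as $\Lambda^{\sum_i(w_i-1)}$. It vanishes unless all the legs are gauge legs, which happens only in the postponed graphs.

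The origin of $g=2$ is now apparent. For a single parton $x_1=\varepsilon_1=1$ and $\partial=0$. **An anyon without particle-antiparticle pairs in its light-front wave function has $F=e$, and therefore $g=2$, whatever its spin.**

The probability of a pair is of order $\sigma^2$, so $F=e$ at one loop. Expanding (2.4) to first order in $\nu$ gives the Dirac and Pauli form factors

$$F_1=1,\qquad F_2=\frac{4mC_F\nu}{q}\arctan\frac{q}{2m}.\tag{2.9}$$

This agrees with the direct calculation **[4,5]**, including the dependence on $q$.

For $SU(N)$ with fundamental matter at fixed $\sigma N$, pair creation is suppressed as $N\to\infty$ **[14]**. Then (2.4) with $F=e$ gives the planar form factors at all couplings, in agreement with the spectrum of **[9]**.

## 3. The Gyromagnetic Ratio at Two Loops

At second order only states with three partons contribute to (2.8), and their wave function is needed only at tree level. Label the two particles by $1,2$ and the antiparticle by $3$, and give the anyon $p^+=1$, $k=0$. Then

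$$\psi_3=-\frac VD,\qquad D=\sum_i\frac{k_i^2+m^2}{x_i}-m^2,\tag{3.1}$$

and the measure is $dx_1dx_2\,dk_1dk_2/(64\pi^4x_1x_2x_3)$.

The term of (2.8) in which $\partial$ acts on $1/D$ is imaginary, and does not contribute to the real number $d$. What remains is $K/D^2$, where

$$K=\mathrm{Re}\sum V^*\,i\partial V.$$

The sum runs over internal labels and includes the factor $\frac12$ for identical particles.

Up to a constant phase, every $V$ below is a real linear function of the $k_i$ plus a complex constant. Hence $K$ does not depend on the $k_i$. The transverse integral is

$$\int\frac{dk_1dk_2}{D^2}=\frac{\pi\,(x_1x_2x_3)^{3/2}}{m^2(1-x_1)(1-x_2)(1-x_3)}.\tag{3.2}$$

Put $x_1=x$, $x_2=(1-x)z$ and $x_3=(1-x)\bar z$, with $\bar z=1-z$. Define $t=z\bar z$ and

$$R=(1-x_2)(1-x_3)=x+(1-x)^2t,$$

and note that $1-x_3=z+x\bar z$. Then

$$d=\frac{e}{64\pi^3m^2}\int_0^1dx\int_0^1dz\,\frac{(1-x)\sqrt{xt}}{R}\,K.\tag{3.3}$$

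We shall use the elementary integrals

$$\int_0^1\frac{\sqrt t\,dz}{z+x\bar z}=\frac{\pi}{2(1+\sqrt x)^2},\qquad \int_0^1\frac{\sqrt t\,dz}{R}=\frac{\pi}{(1+x)(1+\sqrt x)^2},$$

$$\int_0^1\frac{dz}{\sqrt t\,R}=\frac{2\pi}{\sqrt x\,(1+x)},\qquad r\equiv\int_0^1\frac{\sqrt x\,dx}{(1+\sqrt x)^2}=3-4\ln2.\tag{3.4}$$

*3.a) Bosonic anyons.*

Consider one scalar coupled to an abelian CS field, with the self-interaction $-\frac\lambda4(\phi^\dagger\phi)^2$. The currents are $(p+p')^\mu$ for the scattered particle and $(p_2-p_3)^\mu$ for the pair. From (2.6),

$$V=\lambda-i\sigma\Big(\frac{N_1}{1-x_1}+\frac{N_2}{1-x_2}\Big),\qquad N_1=(1+x_1)(k_2-k_3)-k_1(x_2-x_3),\tag{3.5}$$

and $N_2$ follows by $1\leftrightarrow2$.

With $\varepsilon=(1,1,-1)$ one has $\partial N_1=4(1-x_2)$. The two terms give equal integrals, so we may take $K=4\lambda\sigma(1-x_2)/(1-x_1)$. Equations (3.3) and (3.4) give

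$$d=\frac{e\lambda\sigma\,r}{32\pi^2m^2},\qquad g-2=-(3-4\ln2)\,\frac{\lambda}{4\pi m},\tag{3.6}$$

to leading order in $\sigma$ and $\lambda/m$. The gyromagnetic ratio of a bosonic anyon therefore depends on its self-coupling. The correction survives as $\sigma\to0$, because the spin and the dipole are both of order $\sigma$.

*3.b) Fermionic anyons.*

Define $v_i=(k_i-im)/x_i$ and $v_0=im$. The spinors of section 2.a give

$$(j^+,j^y)=\sqrt{x_1}\,(2,\ v_1+v_0),\qquad (j^+,j^y)=\sqrt{x_2x_3}\,(2,\ v_2+v_3)$$

for the scattered fermion and for the pair. The amplitude is $V=c_1V_1-c_2V_2$, with

$$V_1=-2i\sigma\sqrt{x_1x_2x_3}\,f_1,\qquad f_1=\frac{v_2+v_3-v_1-v_0}{1-x_1}.\tag{3.7}$$

Here $c_1$ is $T^a_{10}T^a_{23}$ times the corresponding flavor deltas, and $c_2,V_2,f_2$ follow by $1\leftrightarrow2$. The group sums are

$$\sum|c_1|^2=C_FTN_f,\qquad \sum c_2^*c_1=C_F\Big(C_F-\frac{C_A}2\Big).$$

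In the direct term $|V_1|^2$ the pair belongs to a closed loop, whose charge we have postponed, so $\varepsilon=(1,0,0)$. In the exchange term $V_2^*V_1$ all three partons lie on the open line, and $\varepsilon=(1,1,-1)$. Using $\partial v_i=\varepsilon_i/x_i-1$ and $\partial v_0=0$,

$$\mathrm{Im}f_1=-m\,\frac{x_1-x_2x_3}{x_1x_2x_3},\qquad \mathrm{Im}f_2=-m\,\frac{x_2-x_1x_3}{x_1x_2x_3},$$

$$(\partial f_1)_{dir}=-\frac{1+x_1}{x_1(1-x_1)},\qquad (\partial f_1)_{ex}=-\frac{1-x_2}{1-x_1}\,\frac{x_2-x_1x_3}{x_1x_2x_3}.\tag{3.8}$$

The factor $\frac12$ cancels against the terms with $1\leftrightarrow2$, leaving

$$K=4\sigma^2x_1x_2x_3\,C_F\Big[TN_f\,\mathrm{Im}f_1\,(\partial f_1)_{dir}-\Big(C_F-\frac{C_A}2\Big)\mathrm{Im}f_2\,(\partial f_1)_{ex}\Big].$$

Now $x_1-x_2x_3=2x-R$ and $x_2-x_1x_3=(1-x)(z-x\bar z)$. Substitution in (3.3) gives

$$d=\frac{e\nu^2}{m}\,C_F\Big[TN_f\,a-\Big(C_F-\frac{C_A}2\Big)b\Big],\tag{3.9}$$

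where

$$a=\frac1\pi\int dx\,dz\,\sqrt{\frac tx}\,(1+x)\Big(\frac{2x}R-1\Big),\qquad b=\frac1\pi\int dx\,dz\,\frac{(z-x\bar z)^2}{\sqrt{xt}\,(z+x\bar z)}.\tag{3.10}$$

Both integrals converge absolutely, so neither an ultraviolet regulator nor the prescription at $l^+=0$ enters. In the second one we write $(z-x\bar z)^2=(z+x\bar z)^2-4xt$. Then (3.4) yields

$$a=2r-\frac13=\frac{17}3-8\ln2\simeq0.1215,\qquad b=\frac43-2r=8\ln2-\frac{14}3\simeq0.8785.\tag{3.11}$$

Equations (2.5) and (3.9), with $s=\frac12+O(\sigma)$, give the result (1.1).

The ratio of the group factors in (3.9) is rational and $a/b$ is irrational. **The two-loop correction is therefore non-zero for every gauge group, non-trivial representation and number of flavors.** For $SU(N)$ at level $k$ with fundamental fermions, $\nu\simeq1/k$ and

$$g-2=-\frac{N^2-1}{Nk^2}\Big(N_f\,a+\frac bN\Big)+O(k^{-3}).\tag{3.12}$$

At fixed $N/k$ this is of order $1/N$, as section 2.b requires.

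*3.c) Two checks.*

The constant $a$ can be computed covariantly, with no use of the light front. A fermion loop inserted in the propagator $-\sigma\epsilon_{\alpha\beta\rho}l^\rho/l^2$ has two effects. It renormalizes the pole at $l^2=0$, which shifts $\mu$ and $es/m$ by equal amounts. Up to gauge terms, it also adds the spectral integral

$$TN_f\frac{\sigma^2}{16\pi}\int_{2m}^\infty\frac{dw}{w^2}\sum_{h=\pm1}(w+2hm)^2\,\frac{-ig_{\alpha\beta}+h\,\epsilon_{\alpha\beta\rho}l^\rho/w}{l^2-w^2},\tag{3.13}$$

where $w$ is the mass of the pair and $h$ its angular momentum.

For a propagator $(-i\kappa_1 g_{\alpha\beta}+\kappa_2\epsilon_{\alpha\beta\rho}l^\rho)/(l^2-w^2)$, the one-loop vertex with Feynman parameters gives

$$\delta\mu=\frac{eC_F}{16\pi}\int_0^1\xi\,d\xi\Big[\frac{(\kappa_1m+\kappa_2m^2\xi)\,\xi(2-\xi)}{\Omega^{3/2}}-\frac{\kappa_2(8-5\xi)}{\Omega^{1/2}}\Big],$$

with $\Omega=m^2\xi^2+w^2(1-\xi)$. Integrating by parts with $m^2\xi(2-\xi)=\Omega+(1-\xi)\Omega'$,

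$$\delta\mu=\frac{eC_F}{16\pi m}\int_0^1d\xi\,\frac{\kappa_1(2-3\xi)-4\kappa_2m\xi}{\sqrt\Omega}.\tag{3.14}$$

Set $m=1$ and $L=\ln(1+2/w)$. Then $\int d\xi/\sqrt\Omega=L$ and $\int\xi\,d\xi/\sqrt\Omega=1-w+w^2L/2$. The contribution of (3.13) to $\mu$ is $e\nu^2C_FTN_f$ times

$$\int_2^\infty dw\Big[\Big(\frac1{w^2}-\frac32-\frac{3w^2}{16}\Big)L+(w-1)\Big(\frac38+\frac7{2w^2}\Big)\Big].$$

A primitive of the integrand is

$$-\frac{w^4+24w^2+64w+16}{16w}\,L+\frac{w^2-w}8+\frac9{2w}.$$

It tends to $-19/6$ at infinity and equals $5/2-8\ln2$ at $w=2$. The integral is $8\ln2-17/3=-a$, in agreement with (2.5) and (3.9).

The constant $b$ and the scalar result (3.6) are tested by supersymmetry. In the abelian $\mathcal N=2$ theory **[17]**, with $N_f$ flavors of mass $m$, the quartic terms of the lagrangian are

$$2\sigma m(\phi^\dagger\phi)^2+\sigma(\phi^\dagger\phi)\bar\Psi\Psi+2\sigma(\bar\Psi\phi)(\phi^\dagger\Psi).$$

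The supercharge whose square is $P^+$ exchanges bosonic and fermionic partons without changing their momenta. The bosonic and fermionic anyons must therefore have the same $d$.

We compare the $N_f$-independent terms for a traceless flavor current. These come from the interference of the amplitudes in which the initial flavor is carried by parton $1$ or by parton $2$. In units of $e\nu^2/m$, the state $\Psi\Psi\bar\Psi$ gives $-b$. The state $\phi\phi\bar\phi$ gives half of (3.6) at $\lambda=-8\sigma m$, which is $-2r$.

For $\phi\to\phi\Psi\bar\Psi$ the two amplitudes are $-i\sigma\sqrt{x_2x_3}$ times

$$\frac{(1+x_1)(v_2+v_3)-2k_1}{1-x_1}+v_2-v_3\qquad\text{and}\qquad2(v_2-v_3).$$

For $\Psi\to\Psi\phi\bar\phi$ they are $-i\sigma\sqrt{x_1}$ times

$$\frac{2(k_2-k_3)-(v_1+v_0)(x_2-x_3)}{1-x_1}+v_1-v_0\qquad\text{and}\qquad2(v_1-v_0).$$

The parts of the interference terms even under $z\leftrightarrow\bar z$ are, respectively,

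$$K=-4\sigma^2m\,\frac{(1+x)(1-2t)}{(1-x)\,t},\qquad K=-4\sigma^2m\,\frac{(1+x)(1+x^2)}{x(1-x)}.$$

By (3.3) and (3.4) they contribute $2r-2$ and $-2r-\frac23$. The totals for the boson and the fermion are

$$-2r+(2r-2)=-2,\qquad -b-2r-\tfrac23=-2,\tag{3.15}$$

and they coincide as required.

## 4. Non-Relativistic Field Theory of Anyons

*4.a) Mixing of the two gauge fields.*

We now restore the postponed graphs, for an abelian CS field and $N_f$ fermions of equal charge. Through two loops they are summarized by the quadratic effective action of $A_\mu$ and $B_\mu$. A shift of $A_\mu$ by a multiple of $B_\mu$ removes the mixed CS term, and $e$ denotes from now on the physical charge after this shift. The relevant terms are

$$\mathcal L_{eff}=\frac1{2\sigma}\epsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho-\frac c4F_{\mu\nu}(A)F^{\mu\nu}(B)+\dots\tag{4.1}$$

As in **[3]**, the equation of motion gives $A_\mu=\frac12\sigma c\,\epsilon_{\mu\nu\rho}\partial^\nu B^\rho$, which adds $\sigma c/2$ to the magnetic moment. The complete two-loop result is

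$$\mu=\frac em\Big[\frac12+\nu+(b-N_fa)\,\nu^2\Big]+\frac{\sigma c}2.\tag{4.2}$$

In general $c$ is an independent renormalized coupling. If the bare lagrangian is just (2.1), then $c=2e\Pi$, where $-\frac14\Pi F^2$ is the Maxwell term induced by the fermions.

We obtain $\Pi$ from (2.4) with $F=e$. Continuing to $q=\pm iw$ gives the amplitudes to create a pair of mass $w$ and angular momentum $h=\pm1$. Through first order in $\nu$, their squared moduli are proportional to

$$\rho_h=(w+2hm)^2\Big(\frac{w+2m}{w-2m}\Big)^{2h\nu}.$$

No other intermediate states occur at this order. Using $\int_0^1u\ln\frac{1+u}{1-u}\,du=1$,

$$\Pi=\frac{N_f}{16\pi}\int_{2m}^\infty\frac{dw}{w^4}(\rho_++\rho_-)=\frac{N_f}{12\pi m}\big(1+3\nu+O(\nu^2)\big).\tag{4.3}$$

For one Dirac field with no bare direct coupling, (4.2) becomes

$$\mu=\frac em\Big[s+\frac\nu3+\Big(16\ln2-\frac{28}3\Big)\nu^2+O(\nu^3)\Big].\tag{4.4}$$

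The mixing term can be changed by adjusting $c$. No such adjustment is available for a simple gauge group, nor for the currents of an unbroken $SU(N_f)$ flavor symmetry. In those cases (1.1) is the full answer.

*4.b) The non-relativistic lagrangian.*

For one Dirac field, and up to terms which contain only $B_\mu$, the lagrangian has the form identified in **[3]**:

$$\mathcal L_{NR}=\Phi^\dagger i\mathcal D_0\Phi-\frac{|\mathcal D_i\Phi|^2}{2m}+\frac i{2m}\Phi^\dagger[\mathcal D_1,\mathcal D_2]\Phi+\frac1{2\sigma}\epsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho-\frac{c_{NR}}4F_{\mu\nu}(A)F^{\mu\nu}(B).\tag{4.5}$$

This theory has no pair creation, and its one-particle moment is $e/2m+\sigma c_{NR}/2$. Equating it to (4.2) determines the direct coupling:

$$c_{NR}=c+\frac e{2\pi m}\Big[1+\Big(16\ln2-\frac{31}3\Big)\frac\sigma{4\pi}+O(\sigma^2)\Big].\tag{4.6}$$

For the bosonic theory, written with a commuting field and no electromagnetic Pauli term, (3.6) gives

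$$c_{NR}=c+\frac e{2\pi m}\Big[1-(3-4\ln2)\frac{\lambda}{8\pi m}+\dots\Big].\tag{4.7}$$

The leading term $e/2\pi m$ is the value chosen in **[3]**. It does not have to be supplied by the relativistic two-field action, since it is already present at $c=0$. It comes from the phase (2.3), which also explains why it is the same in the bosonic and fermionic formulations. The next terms are dynamical, and differ between the two.

## 5. Conclusions and Outlook

The anomalous magnetic moment of an anyon of any spin has been identified with the dipole moment of its light-front wave function. The value $g=2$ is that of a single parton. Since the CS field changes the spin without adding partons, only pair creation or a mixing of the gauge fields can modify it. This supplies the principle asked for in **[3]** and accounts for both the one-loop and the planar results.

Pair creation modifies $g$ at two loops, by the amounts (1.1) and (3.6). Thus $g=2$ is not an exact property of the anyons of CS matter theory, and the direct coupling in the non-relativistic lagrangian receives the corrections (4.6) and (4.7).

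We have matched only the electromagnetic couplings of one anyon. The contact interactions between anyons require a separate calculation. At three loops, graphs of the light-by-light type appear, for which the power counting of section 2.b does not exclude zero modes. It would also be interesting to evaluate (2.8) at order $1/N$ for all values of $N/k$, using the planar two-body solution of **[14]**, as a test of bosonization beyond the planar limit.
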